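\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\Large \textbf{The Many Cylinders Problem:\\[.2em] a Binary Digit Approach}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\begin{minipage}[t]{.9\textwidth}{\small
\centerline{\bf Abstract}
\vskip .4cm
W. Kuperberg asked for the largest common radius $R_N$ of $N$ non-overlapping
infinite cylinders touching the unit ball in $\R^3$. Parallel cylinders give
about $\pi/N$, an area estimate gives $R_N=O(N^{-2/3})$, and the boundedness of
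$NR_N$ has been an open question. We prove that
\[ R_N\geq c\,(N\log N)^{-5/7}. \]
In $\R^n$ at most $O(r^{-(n-3/2)})$ cylinders of radius $r$ can touch the unit
ball. We show that this exponent is correct up to an error which tends to zero
as $n\to\infty$.
}\end{minipage}

\section{Introduction}

How thick can $N$ equal infinite circular cylinders be, if their interiors are
disjoint and each of them touches the unit ball? The problem of finding the
largest radius $R_N$ goes back to W. Kuperberg, see \cite{K} and
\cite[Section 2.4, Problem 17]{BMP}.

\vskip .2cm
The obvious candidate is the \textit{ring} of $N$ parallel cylinders, of radius
\[
\frac{\sin(\pi/N)}{1-\sin(\pi/N)}\sim\frac{\pi}{N}\ .
\]
It is optimal for $N=3$ and, by a theorem of Mati\'c, Radoi\v ci\'c and Spomer
\cite{MRS}, for $N=4$. Firsching \cite{F} found numerically better
configurations for $N=5,6,7$. Ogievetsky and Shlosman \cite{OS} proved that
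$R_6\geq(3+\sqrt{33})/8$, conjectured equality, and showed that every ring with
an even number $N\geq6$ of cylinders can be unlocked, that is, deformed so that
all contacts between the cylinders disappear. According to \cite{MRS}, a
rearrangement of the ring makes room for one more cylinder as soon as $N\geq9$.

\vskip .2cm
The first upper bounds, due to Heppes and Szab\'o \cite{HS} and to Bra\ss\ and
Wenk \cite{BW}, compare areas on a sphere. Kuperberg's conjecture that $R_7<1$
was proved by Mati\'c and Radoi\v ci\'c \cite{MR}; Glazyrin \cite{G} gave
another proof and improved the bounds for most $N\leq19$. For large $N$ the
area method yields $R_N=O(N^{-2/3})$, far from the value for the ring. As
Glazyrin points out, these results do not even decide whether $NR_N$ is bounded.

\vskip .2cm
In this paper we show that the ring is off by a power of $N$, and that the true
exponent lies close to the one given by the area method:
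\begin{equation}\label{main}
c\,(N\log N)^{-5/7}\ \leq\ R_N\ \leq\ C\,N^{-2/3}.
\end{equation}
In other words, the number of cylinders of small radius $r$ which can touch the
unit ball is at least of order $r^{-7/5}/\log(1/r)$. The ring gives $r^{-1}$,
and the upper bound is $r^{-3/2}$.

\vskip .2cm
Our starting point is a factorization of the distance between two lines tangent
to the sphere. The first factor is governed by a symplectic form on $\R^4$. We
keep it away from zero by making the form almost integer-valued and controlling
the lowest non-zero binary digit of its values. A plane lattice uses up only the
digits in even positions, so a second lattice can be accommodated in the odd
ones. This freedom allows us to arrange the directions of the lines in a
\textit{comb} with very thin teeth. The second factor can then be small only for
nearby directions on one tooth, and such pairs are rare enough to be removed.

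\vskip .2cm
Several ingredients have their origin elsewhere. The parity fact behind
Proposition \ref{digits} is the smallest case of the classical theorem that in
characteristic two an elliptic quadric is an ovoid of the symplectic quadrangle,
see \cite{PT}. Imposing a congruence condition on every second digit of an
integer is Ruzsa's device \cite{R} for avoiding square differences. Sets of that
kind were used to separate points from lines in \cite{HPVZ}, see also \cite{P}.
Tangent lines were encoded by quaternions in \cite{MR,MRS}.

\vskip .2cm
We also study the same question in $\R^n$. There parallel cylinders of radius
$r$ give the order $r^{-(n-2)}$, while a volume estimate allows $r^{-(n-3/2)}$.
We attain the exponent $n-3/2-\epsilon_n$, where $\epsilon_n$ tends to zero
faster than any power of $1/n$.

\vskip .2cm
The distance formula is derived in the next section. In Section 3 we define the
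comb configurations and state the main theorem; its proof occupies Sections 4
and 5. Higher dimensions are treated in Section 6, and Section 7 says what
remains open. The letters $c,C$ stand for positive constants which may change
from line to line. We write $\N=\{0,1,2,\dots\}$ and $[L]=\{0,1,\dots,L-1\}$.

\section{The manifold of tangent lines}

A \textit{configuration} is a finite family $\mathbf m$ of lines tangent to the
unit sphere. As in \cite{OS}, $D(\mathbf m)$ denotes the least distance between
two of its members. A dilation by $1+r$ turns tangent lines into axes of
cylinders of radius $r$ touching the ball. These cylinders do not overlap iff
$(1+r)D(\mathbf m)\geq2r$, so any
\begin{equation}\label{radius}
r\leq D(\mathbf m)/2
\end{equation}
is admissible. This holds in every dimension.

\vskip .2cm
Identify $\R^3$ with the imaginary quaternions, $e_1,e_2,e_3$ being
$\ii,\mathrm j,\mathrm k$. To a non-zero vector $q=(q_1,q_2)\in\CC^2$ we assign
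the quaternion $g=q_1+\mathrm jq_2$ and the tangent line
\[
\ell(q)=g\,(e_3+\R e_1)\,g^{-1}.
\]
For two vectors $q,q'$ put
\[
H=\bar q_1q_1'+\bar q_2q_2'\ ,\qquad \Delta=q_1q_2'-q_2q_1'\ .
\]

\begin{proposition}\label{distance}
Suppose that $H\neq0$, and let $\alpha=\arg H$. If $\Delta\neq0$ and
$\beta=\arg\Delta$, then the distance between $\ell(q)$ and $\ell(q')$ is
\begin{equation}\label{dist}
d=2\,|\sin\alpha|\,|\cos\beta|\ .
\end{equation}
If $\Delta=0$, then $d=2\,|\sin\alpha|$.
\end{proposition}

\begin{proof}
We may assume that $|q|=|q'|=1$. Then $g^{-1}g'=H+\mathrm j\Delta$. If $Q$ is
the matrix of the rotation defined by this quaternion, $d$ is the distance
between the line $e_3+\R e_1$ and its image under $Q$. The standard expression
for $Q$ gives
\[
Q_{11}=|H|^2-|\Delta|^2,\qquad Q_{12}+Q_{21}=4\Im H\,\Re\Delta\ .
\]
Since $|H|^2+|\Delta|^2=1$, we have $|e_1\times Qe_1|=2|H||\Delta|$. For
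$\Delta\neq0$ we get
\[
d=\frac{|\det[e_1,Qe_1,Qe_3-e_3]|}{|e_1\times Qe_1|}
=\frac{|Q_{12}+Q_{21}|}{2|H||\Delta|}\ ,
\]
which is (\ref{dist}). For $\Delta=0$ the matrix $Q$ is the rotation by
$2\alpha$ about $e_1$, and the two lines are parallel, at distance
$2|\sin\alpha|$.
\end{proof}

The ratio $\zeta=q_2/q_1$ is a stereographic coordinate of the direction of
$\ell(q)$. Note that
\begin{equation}\label{Delta}
\Delta=q_1q_1'\,(\zeta'-\zeta)\ .
\end{equation}

\section{Large configurations with high $D$ value}

For $v=(m,\mu)$ and $v'=(m',\mu')$ in $\Z^2$ let $[v,v']=m\mu'-m'\mu$. Every
$v\in\N^2$ has a binary expansion $v=\sum_a2^av_a$ with digits
$v_a\in\{0,1\}^2$. Let $\chi(v_a)$ be $0$ for the zero digit and $1$ for the
three others, and set
\begin{equation}\label{F}
F(v)=\sum_a4^a\chi(v_a)-\sum_{a<b}2^{a+b}[v_a,v_b]\ .
\end{equation}

Let $L\geq2$ be a power of two, and
\[
\rho=\frac1{100L}\ ,\qquad \delta=\frac{\rho^3}{L^2}=10^{-6}L^{-5}.
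\]
By a \textit{label} we mean a quadruple $P=(s,v,w,z)$, where $s\in[L]$, the
vectors $v=(m,\mu)$ and $w=(\nu,l)$ belong to $[L]^2$, and $z$ is an integer
such that
\begin{equation}\label{cong}
0\leq z<\rho/\delta=10^4L^4,\qquad z\equiv F(v)+2F(w)\pmod{L^2}.
\end{equation}
There are $10^4L^7$ labels. With a label we associate the numbers
\begin{equation}\label{xty}
x=\frac{m+2\rho^2\nu}{L}\ ,\qquad t=\frac{\rho\,l+\rho^3\mu}{L}\ ,\qquad
y=\delta z\ ,
\end{equation}
so that $0\leq x<1$ and $0\leq t,y<\rho$. Given an angle
$\psi\in[\frac\pi8-\frac1{20},\frac\pi8]$, put
\begin{equation}\label{qP}
q_P=e^{\ii(\psi+5\rho s)}\,(1+\ii y,\ x+\ii t)\ .
\end{equation}
The \textit{comb configuration} $\mathcal K_L(\psi)$ is the family of the lines
$\ell(q_P)$, indexed by all labels.

\vskip .2cm
The name refers to the directions of these lines. In the $\zeta$-plane they lie
on $L$ vertical teeth, numbered by $m$. A tooth has height at most $2\rho$ and
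width at most $6\rho^2$, and consecutive teeth are about $100\rho$ apart, see
(\ref{zeta}) below. The phase factor in (\ref{qP}) rolls a line around the
sphere without changing its direction.

\begin{theorem}\label{Main}
There is an absolute constant $c>0$ with the following properties.

\vskip .2cm
\textbf{i.} For every $L$ there are an angle $\psi$ and a subfamily $\mathbf m$
of $\mathcal K_L(\psi)$ which has at least $cL^7/\log L$ lines and satisfies
$D(\mathbf m)\geq\delta/24$.

\vskip .2cm
\textbf{ii.} For all $N\geq3$,
\[
R_N\geq c\,(N\log N)^{-5/7}.
\]
\end{theorem}

\section{Formulas for comb configurations}

In this section we bound the factor $|\sin\alpha|$ from below, for all pairs of
labels. The function $F$ is designed so that the following holds.

\begin{proposition}\label{digits}
Let $v\neq v'$ belong to $\N^2$, and let $a$ be the lowest position in which
their binary digits differ. Then the number
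\[
A(v,v')=F(v')-F(v)+[v,v']
\]
is an odd multiple of $4^a$.
\end{proposition}

\begin{proof}
Let first $a=0$. Modulo 2 we have
\[
A(v,v')\equiv\chi(v_0)+\chi(v_0')+[v_0,v_0']\ .
\]
If one of the digits $v_0,v'_0$ is zero, the right side equals 1. Otherwise they
are distinct non-zero vectors modulo 2, so $[v_0,v_0']$ is odd, and the right
side is odd again.

In general, write $v=u+2^aw$ and $v'=u+2^aw'$ with $u\in[2^a]^2$. By (\ref{F}),
\[
F(v)=F(u)+4^aF(w)-2^a[u,w]\ ,
\]
and similarly for $v'$, while
\[
[v,v']=2^a[u,w']-2^a[u,w]+4^a[w,w']\ .
\]
Thus $A(v,v')=4^aA(w,w')$, and the first case applies to $w,w'$.
\end{proof}

Consider now two distinct labels $P,P'$; everything related to $P'$ carries a
prime. From (\ref{qP}),
\begin{equation}\label{H}
H=e^{5\ii\rho(s'-s)}H_0\ ,\qquad
H_0=1+yy'+xx'+tt'+\ii\,(y'-y+xt'-x't)\ .
\end{equation}
Here $\Re H_0\geq1$, $|\Im H_0|\leq2\rho$ and $|H_0|\leq4$. The angle $\alpha$
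does not depend on $\psi$. Substituting (\ref{xty}) we find
\begin{equation}\label{ImH}
\frac{\Im H_0}{\delta}=J+2\rho^2(\nu\mu'-\nu'\mu)\ ,
\end{equation}
where $J=J(P,P')$ is the integer
\begin{equation}\label{J}
J=z'-z+[v,v']+2[w,w']+10^4L^2(ml'-m'l)\ .
\end{equation}

\begin{proposition}\label{alpha}
If $s\neq s'$, then $|\sin\alpha|\geq\rho\,|s'-s|$. If $s=s'$, then $J\neq0$ and
\begin{equation}\label{sina}
|\sin\alpha|\geq\frac{|\Im H_0|}{4}\geq\frac{\delta\,|J|}{8}\ .
\end{equation}
In both cases $|\sin\alpha|\geq\delta/8$.
\end{proposition}

\begin{proof}
We have $\alpha=5\rho(s'-s)+\arg H_0$ with $|\arg H_0|\leq2\rho$. For $s\neq s'$
this gives $3\rho|s'-s|\leq|\alpha|\leq1/10$, and the first claim follows.

Let $s=s'$. If $(v,w)=(v',w')$, then $J=z'-z\neq0$. Otherwise we use
(\ref{cong}), which gives
\[
J\equiv A(v,v')+2A(w,w')\pmod{L^2}.
\]
By Proposition \ref{digits}, the first summand is zero when $v=v'$, and is an
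odd multiple of some $4^a$ with $2^a<L$ when $v\neq v'$. The second one is zero
when $w=w'$, and is an odd multiple of some $2\cdot4^b$ with $2^b<L$ when
$w\neq w'$. The powers $4^a$ and $2\cdot4^b$ are different, and both are smaller
than $L^2$. So the sum is not divisible by $L^2$, and $J\neq0$.

The last term in (\ref{ImH}) is less than $1/2$ in absolute value, which proves
(\ref{sina}).
\end{proof}

We shall also need the directions. Since
\[
\zeta=\frac{x+\ii t}{1+\ii y}=\frac{(x+ty)+\ii\,(t-xy)}{1+y^2}\ ,
\]
the point $\zeta$ does not depend on $\psi$, and (\ref{xty}) yields
\begin{equation}\label{zeta}
\Bigl|\Re\zeta-\frac mL\Bigr|\leq3\rho^2,\qquad|\Im\zeta|\leq\rho\ ,\qquad
\Bigl|\Im\zeta-100\rho^2l+\frac mL\,y\Bigr|\leq4\rho^3.
\end{equation}

\section{Removing the close pairs}

We turn to the factor $|\cos\beta|$. Call a pair of labels \textit{slanted} if
$\zeta\neq\zeta'$ and the slope of the chord from $\zeta$ to $\zeta'$ has
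absolute value between $1/2$ and $2$. This property does not depend on $\psi$.

\begin{proposition}\label{straight}
If a pair of distinct labels is not slanted, then for every $\psi$ the distance
between the two lines is at least $\delta/24$.
\end{proposition}

\begin{proof}
For $\zeta=\zeta'$ this follows at once from Propositions \ref{distance} and
\ref{alpha}. Otherwise $\arg(\zeta'-\zeta)$ is within $\arctan\frac12<0.47$ of a
multiple of $\pi/2$. By (\ref{qP}), $\arg(q_1q_1')$ is within
$0.1+2\rho\leq0.11$ of $\pi/4$. In view of (\ref{Delta}), the distance from
$\beta$ to the multiples of $\pi/2$ exceeds $\pi/4-0.58>0.2$. Hence
$|\cos\beta|\geq1/6$, and $d\geq2\cdot\frac\delta8\cdot\frac16$.
\end{proof}

\begin{proposition}\label{sum}
For every label $P$,
\[
\sum_{P'}\frac{\delta}{|\sin\alpha|}\leq C\log L\ ,
\]
where $P'$ runs over the labels forming a slanted pair with $P$.
\end{proposition}

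\begin{proof}
We call these labels the partners of $P$. A partner lies on the same tooth as
$P$: for $m'\neq m$, (\ref{zeta}) gives
\[
|\Re(\zeta'-\zeta)|\geq100\rho-6\rho^2>4\rho\geq2\,|\Im(\zeta'-\zeta)|\ .
\]
So for a partner $m'=m$, $|\Re(\zeta'-\zeta)|\leq6\rho^2$ and
$|\Im(\zeta'-\zeta)|\leq12\rho^2$. The last inequality in (\ref{zeta}) then
implies
\begin{equation}\label{partner}
\Bigl|100\rho^2(l'-l)-\frac mL\,(y'-y)\Bigr|\leq13\rho^2.
\end{equation}

From this we deduce a counting rule:
\begin{quote}
$(*)$ at most $L^2$ partners have a given $s'$ and have $z'$ in a given run of
$L^2$ consecutive integers.
\end{quote}
Indeed, on such a run $y'$ varies by less than $L^2\delta=\rho^3$, so
(\ref{partner}) leaves at most one value of $l'$. There are $L^2$ choices of
$(\mu',\nu')$, and for each of them (\ref{cong}) determines $z'$.

We split the partners into three groups.

\vskip .2cm
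\textit{Partners with $s'\neq s$.} By $(*)$ there are at most $\rho/\delta$ of
them for each $s'$. By Proposition \ref{alpha} their contribution is at most
$\sum_{s'\neq s}|s'-s|^{-1}\leq C\log L$.

\vskip .2cm
\textit{Partners with $s'=s$ and $l'\neq l$.} By (\ref{partner}), $y'-y$ has the
sign of $l'-l$, and $|y'-y|\geq87\rho^2$. By (\ref{xty}), $t'-t$ has this sign
too. So the first two terms in
\[
\Im H_0=(y'-y)+x(t'-t)+t(x-x')
\]
cannot cancel, while the third is at most $2\rho^3$ in absolute value. Therefore
$|\Im H_0|\geq|y'-y|/2$, and (\ref{sina}) gives
$\delta/|\sin\alpha|\leq8/|z'-z|$. Moreover,
$|z'-z|\geq87\rho^2/\delta\geq L^2$. By $(*)$, for each $j\geq1$ at most $2L^2$
of these partners have $jL^2\leq|z'-z|<(j+1)L^2$. Their total contribution is at
most $16\sum_{j\leq10^4L^2}1/j\leq C\log L$.

\vskip .2cm
\textit{Partners with $s'=s$ and $l'=l$.} On the set of labels with given $s,m$
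and $l$, the formula (\ref{J}) becomes
\[
J(P,P')=\Phi(P')-\Phi(P)\ ,\qquad\Phi(P)=z+m\mu-2l\nu\ .
\]
By Proposition \ref{alpha}, $\Phi$ is injective on this set. Thus the numbers
$J(P,P')$ are distinct non-zero integers, and there are at most $10^4L^4$ of
them. By (\ref{sina}) the contribution is at most $\sum8/|J|\leq C\log L$.
\end{proof}

We shall use Tur\'an's theorem in the following form, see \cite{AS}: a graph
with $V$ vertices and average degree $\bar d$ contains at least $V/(1+\bar d)$
pairwise non-adjacent vertices.

\vskip .2cm
\begin{proof}[Proof of Theorem \ref{Main}]
Choose $\psi$ uniformly in its interval. Join two labels by an edge if their
lines are at distance less than $\delta/24$. By Proposition \ref{straight} only
slanted pairs can be joined. For such a pair $\beta-2\psi$ is constant, so
$\beta$ is uniformly distributed in an interval of length $1/10$. By
(\ref{dist}), an edge requires $|\cos\beta|<\delta/|\sin\alpha|$, and this has
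probability at most $C\delta/|\sin\alpha|$.

By Proposition \ref{sum}, the expected degree of every label is at most
$C\log L$. Hence for some $\psi$ the average degree is at most $C\log L$, and
Tur\'an's theorem gives part \textbf{i}.

Given $N$, take the least $L$ for which the bound $cL^7/\log L$ of part
\textbf{i} is at least $N$. Then $L^7\leq CN\log N$, and by (\ref{radius})
\[
R_N\geq\frac{\delta}{48}\geq c\,(N\log N)^{-5/7},
\]
which is part \textbf{ii}.
\end{proof}

\section{Generalizations}

A cylinder of radius $r$ in $\R^n$ is the set of points within distance $r$ of a
line. Let $\mathcal N_n(r)$ be the largest number of non-overlapping cylinders
of radius $r$ touching the unit ball. In this section all constants may depend
on $n$.

\begin{theorem}\label{High}
Let $n\geq3$ and $0<r\leq1/2$.

\vskip .2cm
\textbf{i.} We have
\[
\frac{c\,r^{-(n-8/5)}}{\log(1/r)}\ \leq\ \mathcal N_n(r)\ \leq\ C\,r^{-(n-3/2)}.
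\]

\textbf{ii.} If $k\geq2$ and $n\geq\binom k2+3$, then
\[
\mathcal N_n(r)\ \geq\ \frac{c\,r^{-(n-3/2-\epsilon)}}{\log^n(1/r)}\ ,\qquad
\text{where}\ \ \epsilon=\frac{k+1}{2^{k+1}}\ .
\]
\end{theorem}

The upper bound is the volume form of the area argument of \cite{BW}. The piece
of a cylinder of length $2\sqrt r$, centered at the point of the axis nearest to
the origin, lies in the shell $1\leq|X|\leq1+3r$. Its volume is $cr^{n-1/2}$,
and that of the shell is at most $Cr$.

\vskip .2cm
A configuration of $N$ lines in $\R^n$ with $D\geq d$ produces one of at least
$N/(2d)$ lines in $\R^{n+1}$ with $D\geq d/2$. To get it, for each
$h\in d\Z\cap[0,\frac12]$ put a copy, scaled by $\sqrt{1-h^2}$, in the
hyperplane $X_{n+1}=h$. So the lower bound in part \textbf{i} follows from
Theorem \ref{Main}. For the same reason it suffices to prove part \textbf{ii}
when
\begin{equation}\label{even}
n\ \text{is even and}\ \ n-2\geq\binom k2\ ,
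\end{equation}
which we assume from now on.

\vskip .2cm
We first construct lines which stay close to a plane through the origin. Each of
the coordinates transversal to this plane will be responsible for one block of
digits of the polar angle. Then we take copies of the construction along the
circles of the Hopf fibration.

\subsection{Random digit sets}

Let $L=2^h$, $h\geq0$. Denote by $B_L$ the set of integers whose residue modulo
$L^2$ has zero binary digits in the positions $0,2,\dots,2h-2$. It consists of
$L$ residue classes modulo $L^2$. For $v\in\N^2$ put
\[
G(v)=F(v)+\sum_{s=0}^{h-1}2\cdot4^s\,\eta\bigl(s,\,v\bmod2^{s+1}\bigr)\ ,\qquad
Z(v)=G(v)+B_L\ ,
\]
where the $\eta(\cdot,\cdot)$ are independent and uniformly distributed in
$[L^2]$.

\begin{proposition}\label{random}
\textbf{i.} If $v\not\equiv v'\pmod L$, $z\in Z(v)$ and $z'\in Z(v')$, then
\[
z'-z+[v,v']\neq0\ .
\]
\textbf{ii.} Let $p(v,v')=\max_{f\in\Z}\mathbb P\bigl(G(v)+f\in Z(v')\bigr)$.
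For all $m\in\N$ and $\mu\in[L]$,
\[
\sum_{\mu'\in[L]}p\bigl((m,\mu),(m,\mu')\bigr)\leq1+h\ .
\]
\end{proposition}

\begin{proof}
Let $s<h$ be the lowest position in which the digits of $v$ and $v'$ differ. In
$G(v')-G(v)$ the random terms with index less than $s$ cancel, and the others
are divisible by $2\cdot4^s$. By Proposition \ref{digits},
\[
G(v')-G(v)+[v,v']\equiv4^s\pmod{2\cdot4^s}.
\]
Modulo $2\cdot4^s$ the elements of $B_L$ have residues in $[0,4^s)$, so no
difference of two of them is congruent to $4^s$. This proves \textbf{i}.

The variable $\eta(s,v'\bmod2^{s+1})$ enters $G(v')-G(v)$ with the coefficient
$2\cdot4^s$. Hence the digits of $G(v)+f-G(v')\bmod L^2$ in the positions
$2s+1,\dots,2h-1$ are independent and uniform. Of these positions $h-s-1$ are
even, so $p(v,v')\leq2^{-(h-s-1)}$. For each $s$ exactly $2^{h-s-1}$ numbers
$\mu'\in[L]$ first differ from $\mu$ in position $s$. Summing over $s$ and
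adding the term $\mu'=\mu$, we get \textbf{ii}.
\end{proof}

\subsection{Lines near a plane}

Let $K\leq Y$ be powers of two. The number $K$ will be a large constant, and $Y$
will tend to infinity. The constants in the symbols $O(\cdot)$ depend on neither
of them. Put
\[
T=2^k,\qquad\rho=\frac{Y^{-T}}{K}\ ,\qquad\delta=K\rho^2=\rho\,Y^{-T},\qquad
\varepsilon=\frac{\delta}{\sqrt K}\ .
\]
Note that $\rho^2\leq\varepsilon\leq\rho$.

\vskip .2cm
Let $I$ be the set $\{1,\dots,T\}$ with the numbers $1,2,4,\dots,2^k$ removed,
and let
\[
\Xi=\Bigl\{\sum_{i\in I}\xi_iY^{-i}\ :\ \xi_i\in[Y/K]\Bigr\}\ ,\qquad
|\Xi|=(Y/K)^{T-k-1}.
\]
The set $I$ is the disjoint union of the $\binom k2$ blocks
\[
I_{a,b}=\{i:\ 2^b-2^{a+1}<i\leq2^b-2^a\}\ ,\qquad2\leq b\leq k,\ \ 0\leq a\leq b-2\ .
\]
By (\ref{even}) we can assign to each block its own index $j\in\{1,\dots,n-2\}$.
For this index we set
\[
L_j=Y^{2^a},\qquad\lambda_j=Y^{-2^b},
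\]
and for the remaining indices $L_j=\lambda_j=1$. In all cases let
\[
\sigma_j=L_j\lambda_j\ ,\qquad m_j=m_j(\xi)=\lfloor\xi/\sigma_j\rfloor\ .
\]
The residue of $m_j$ modulo $L_j$ records exactly the digits of $\xi$ in the
corresponding block.

\begin{proposition}\label{block}
For distinct $\xi,\xi'\in\Xi$ there is an index $j$ such that
$m_j\not\equiv m_j'\pmod{L_j}$ and
\[
|\xi'-\xi|\leq\frac{2\sqrt{\lambda_j}}{K}\ ,\qquad
\bigl|\xi'-\xi-\sigma_j(m_j'-m_j)\bigr|\leq\frac{2\lambda_j}{K}\ .
\]
\end{proposition}

\begin{proof}
Among the blocks $I_{a,b}$ on which $\xi$ and $\xi'$ differ, take those with the
least $b$, and among them the one with the least $a$. Let $j$ be its index. The
digits in the positions outside $I$ are zero. So $\xi$ and $\xi'$ agree in all
positions $i\leq2^{b-1}$, and in all positions $2^b-2^a<i\leq2^b$. The digits in
the positions $i>i_0$ contribute at most $2Y^{-i_0}/K$. Taking $i_0=2^{b-1}$ and
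$i_0=2^b$ we get the two inequalities.
\end{proof}

For each $j$ take an independent copy $G_j,Z_j$ of the objects of the previous
subsection, with $L=L_j$. A label is now a triple $P=(\xi,\mu,\kappa)$, where
$\xi\in\Xi$ and, for $j=1,\dots,n-2$,
\[
\mu_j\in[L_j]\ ,\qquad\kappa_j\in B_{L_j}\cap[Y^T]\ .
\]
Since $L_j^2$ divides $Y^T$, there are $|\Xi|\,Y^{T(n-2)}$ labels. Put
$v_j=(m_j,\mu_j)$ and define $y,\theta\in\R^{n-2}$ by
\begin{equation}\label{ytheta}
y_j=\delta\cdot\Bigl(\bigl(G_j(v_j)+\kappa_j+m_j\mu_j\bigr)\bmod Y^T\Bigr)\ ,\qquad
\theta_j=\frac{2\delta\mu_j}{\sigma_j}\ .
\end{equation}
Then $0\leq y_j<\rho$ and $0\leq\theta_j\leq2\delta/\lambda_j\leq2\rho$.
Finally, choose $\varphi$ uniformly in $[\xi,\xi+\rho]$, independently for
different labels and independently of the $G_j$. The line with the label $P$ is
\[
\ell_P=\bigl\{\bigl(e^{\ii\varphi}(1+\ii u),\ y+u\theta\bigr):\ u\in\R\bigr\}
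\subset\CC\times\R^{n-2}.
\]

The number $z_j=y_j/\delta-m_j\mu_j$ belongs to $Z_j(v_j)$. For two labels we
have the identity
\begin{equation}\label{integer}
\frac{y_j'-y_j}{\delta}-(\mu_j+\mu_j')(m_j'-m_j)=z_j'-z_j+[v_j,v_j']\ .
\end{equation}
By Proposition \ref{random}, this integer is non-zero whenever
$v_j\not\equiv v_j'\pmod{L_j}$.

\subsection{Which lines can be close?}

\begin{proposition}\label{close}
Let $K$ be large enough in terms of $n$. Then for every label $P$ the expected
number of labels $P'\neq P$ with
$\operatorname{dist}(\ell_P,\ell_{P'})<\varepsilon$ is $O(\log^{n-1}Y)$.
\end{proposition}

\begin{proof}
Suppose that the points of $\ell_P$ and $\ell_{P'}$ with parameters $u$ and $u'$
are at distance less than $\varepsilon$. Let $\gamma=\varphi'-\varphi$; clearly
$|\gamma|\leq1$. Multiply the difference of the first coordinates by
$e^{-\ii\varphi'}$ and by $e^{-\ii\varphi}$. Taking real and imaginary parts, we
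get
\begin{gather}
|1-\cos\gamma-u\sin\gamma|<\varepsilon\ ,\qquad
|1-\cos\gamma+u'\sin\gamma|<\varepsilon\ ,\label{re}\\
|u-\sin\gamma-u'\cos\gamma|<\varepsilon\ .\label{im}
\end{gather}
The remaining coordinates give
\begin{equation}\label{trans}
|y'-y+u'\theta'-u\theta|<\varepsilon\ .
\end{equation}

\textit{The case $\xi\neq\xi'$ is impossible.} Here $|\xi'-\xi|\geq Y^{-T}=K\rho$,
so $|\gamma|\geq\rho$. By (\ref{re}), both $u$ and $-u'$ equal
$\tan\frac\gamma2+O(\varepsilon/\rho)$, and (\ref{trans}) becomes
\begin{equation}\label{cross}
y'-y-(\theta+\theta')\tan\frac\gamma2=O(\varepsilon)\ .
\end{equation}
Take $j$ from Proposition \ref{block}. Since $\rho\leq\lambda_j/K$, we have
\[
2\tan\frac\gamma2=\gamma+O(\gamma^2)=\sigma_j(m_j'-m_j)+O(\lambda_j/K)\ .
\]
Insert this into the $j$-th coordinate of (\ref{cross}), divide by $\delta$, and
recall that $\theta_j,\theta_j'\leq2\delta/\lambda_j$. We find that the integer
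(\ref{integer}) is $O(K^{-1/2})$. It is non-zero, so for large $K$ this is a
contradiction.

\vskip .2cm
\textit{The case $\xi=\xi'$.} The integer vector $f=(y'-y)/\delta$ is non-zero.
This follows from (\ref{integer}) if $\mu\neq\mu'$, and from (\ref{ytheta}) if
$\mu=\mu'$ and $\kappa\neq\kappa'$. Now $|\gamma|\leq\rho$, so (\ref{re}) shows
that $u\gamma$ and $u'\gamma$ are $O(\varepsilon)$. Then (\ref{im}) gives
$u-u'=O(\rho)$, and (\ref{trans}) gives
\[
y'-y+u(\theta'-\theta)=O(\varepsilon)\ .
\]
For large $K$ it follows that $|f+u(\theta'-\theta)/\delta|\leq1/2$. In
particular, $|u||\theta'-\theta|\geq\delta|f|/2$. Since
$\theta'-\theta=O(\rho)$ and $u\gamma=O(\varepsilon)$, we obtain two necessary
conditions:
\begin{itemize}
\item[(a)] $\theta'\neq\theta$, and $f$ lies within $1/2$ of the line
$\R(\theta'-\theta)$;
\item[(b)] $\gamma=O(\rho/|f|)$.
\end{itemize}

Fix $P$, $\mu'$ and a non-zero $f\in\Z^{n-2}$. At most one label
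$P'=(\xi,\mu',\kappa')$ has $y'=y+\delta f$. It can exist only if
\[
G_j(v_j)+\kappa_j+m_j(\mu_j-\mu_j')+f_j\in Z_j(v_j')\qquad\text{for all }j\ .
\]
By independence, this event has probability at most $\prod_jp_j(v_j,v_j')$,
where $p_j$ is the function $p$ of Proposition \ref{random} for $L=L_j$. Once
the $G_j$ are given, $P'$ is determined, and (b) holds with conditional
probability $O(1/|f|)$.

For fixed $\mu'$ the line in (a) is not random. For each $i\geq1$ there are
$O(1)$ vectors $f$ satisfying (a) with $i\leq|f|<i+1$, and always $|f|=O(Y^T)$.
So the sum of $1/|f|$ over the admissible $f$ is $O(\log Y)$. It remains to sum
over $\mu'$. By Proposition \ref{random},
\[
\sum_{\mu'}\prod_jp_j(v_j,v_j')\leq\prod_j(1+\log_2L_j)=O(\log^{n-2}Y)\ ,
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{High}, part ii]
Fix $K\geq16n^2$ as in Proposition \ref{close}. By that proposition and
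Tur\'an's theorem, for some outcome of the random choices at least
\[
c\,Y^{T-k-1+T(n-2)}\big/\log^{n-1}Y
\]
of the lines $\ell_P$ are at mutual distances at least $\varepsilon$. The
distance from $\ell_P$ to the origin lies between $1$ and
$\sqrt{1+|y|^2}\leq1+n\rho^2$. We make each line tangent to the unit sphere by a
translation of length at most $n\rho^2\leq\varepsilon/4$. The result is a
configuration $\mathbf m$ with $D(\mathbf m)\geq\varepsilon/2$.

Identify $\CC\times\R^{n-2}$ with $\CC^{n/2}$. Since
$|y+u\theta|=O(\rho\,|1+\ii u|)$, every point on a line of $\mathbf m$, viewed
as a vector, makes an angle at most $C_0\rho$ with the complex line
$\CC\times\{0\}$, for some constant $C_0$. Complex lines through the origin form
a compact manifold of real dimension $n-2$. The least angle between vectors of
two such lines is their Fubini--Study distance. We can therefore choose
$c\rho^{-(n-2)}$ complex lines with mutual angles at least $(2C_0+1)\rho$. For
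each of them take the image of $\mathbf m$ under a unitary map sending
$\CC\times\{0\}$ to it.

Points belonging to different copies have norms at least 1 and make an angle at
least $\rho$, so their distance is at least $\rho/2\geq\varepsilon/2$. The union
of the copies is thus a configuration with
\[
D\geq\varepsilon/2=c\,Y^{-2T}\qquad\text{and at least}\qquad
\frac{c\,Y^{2T(n-3/2-\epsilon)}}{\log^{n-1}Y}\quad\text{lines}.
\]
Doubling $Y$ changes $\varepsilon$ by a constant factor, so (\ref{radius}) gives
the stated bound for all small $r$. For the other $r\leq1/2$ it holds after
decreasing $c$.
\end{proof}

\section{Conclusion}

The ring of parallel cylinders, which was known to admit improvements, turns out
to have the wrong order of magnitude: $NR_N$ grows at least as
$N^{2/7}(\log N)^{-5/7}$. The range of possible exponents of decay of $R_N$
shrinks from $[2/3,1]$ to $[2/3,5/7]$. In $\R^n$ the gap between the exponents of
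the lower and the upper bound closes as $n\to\infty$.

\vskip .2cm
We have not found the exact exponent in any fixed dimension $n\geq3$. In the
proof of Proposition \ref{alpha} two lattices share the binary digits of one
integer, and no digits are left for a third. We do not know whether this
reflects a real obstruction, in which case the bound $O(N^{-2/3})$ could be
improved by a power of $N$.

\vskip .2cm
Our constants are far too small to say anything about a small number of
cylinders. In particular, the conjecture of \cite{OS} that
$R_6=(3+\sqrt{33})/8$ remains open.

\end{document}
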